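\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\boldsymbol{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Put-Call Parity, digital options and Choquet pricing rules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bastianello, Chateauneuf and Cornet proved that the monotone pricing rules obeying the Put-Call Parity are exactly the Choquet integrals. We give a short proof from the definitions. The parity forces two monotone rules that agree on digital options to agree everywhere. Since the Choquet integral obeys the parity, the theorem follows. The proof needs no representation theorem, comonotonicity, solution of Cauchy's equation or approximation of an integral by sums. The characterizations of Choquet-\v Sipo\v s and \v Sipo\v s pricing rules follow in a few lines each.

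\medskip\noindent
{\sc Keywords:} Choquet pricing, \v Sipo\v s pricing, Put-Call Parity, Digital Options.

\medskip\noindent
{\sc JEL Classification Number:} G12, D81.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a market with frictions, the price of a portfolio need not be the sum of the prices of its components. One may still require additivity for particular portfolios, such as the one behind the parity between puts and calls of Stoll \cite{Stoll}. Chateauneuf, Kast and Lapied \cite{CKL} proposed the Choquet integral as a pricing rule for such markets. Cerreia-Vioglio, Maccheroni and Marinacci \cite{CMM} characterized it by monotonicity, translation invariance and the Put-Call Parity (PCP). Bastianello, Chateauneuf and Cornet \cite[Theorem~1]{BCC} then removed translation invariance from this list. Their theorem is the subject of this paper.

Both characterizations were obtained by reduction to a general representation theorem. The proof in \cite{CMM} relies on Greco \cite{Greco}. The proof in \cite{BCC} solves Cauchy's equation for riskless payoffs and establishes Lipschitz continuity. It then derives comonotonic additivity, successively for step functions, non-negative payoffs and all payoffs. Finally, it applies both directions of the theorem of Schmeidler \cite{Schmeidler}.

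We replace representation by uniqueness. The easy half of the theorem, which any proof must contain, says that Choquet integrals satisfy PCP. So for every monotone rule $f$ satisfying PCP we already have a Choquet rule that satisfies PCP and matches $f$ on digital options (indicators of events). It remains to see that two such rules are equal, and this statement involves no integral. Repeated use of the single strike $1/n$ shows that they agree on non-negative payoffs whose values are multiples of $1/n$. Rounding and adding a constant then give equality everywhere.

Several ingredients come from earlier work, although we prove all that we use. The derivation of translation invariance from PCP is in \cite[Lemma~3]{BCC}, and the link with discount certificates is in \cite{CMM}. Cutting a function into horizontal layers and approximating by monotonicity are classical: see \v Sipo\v s \cite{Sipos}, Greco \cite{Greco}, Schmeidler \cite{Schmeidler} and Benvenuti, Mesiar and Vivona \cite{BMV}.

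Two arguments of this kind are closest to ours. The proof of Greco's theorem (see Denneberg \cite[Chapter~13]{Denneberg}) uses layers of equal height, as we do. It bounds each layer by indicators and compares the resulting Riemann sums with the integral. For finitely many states, Couceiro and Marichal \cite{CM} cut at the successive values of the payoff. They then solve Cauchy's equation along the multiples of each indicator and match the result with the formula for the discrete integral. Our contribution is to let the easy half of the theorem identify the integral. This removes the Riemann sums of the first argument, and both Cauchy's equation and the discrete formula from the second.

Section \ref{sec:model} fixes the notation, Section \ref{sec:parities} states and discusses the characterizations, and Section \ref{sec:conclusion} sums up. The Appendix contains the proofs, which use none of the results cited above.

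\section{The Model}\label{sec:model}

We work in the two-date setting of \cite{BCC}. Let $\Omega$ be an arbitrary non-empty set of states and $\A$ a $\sigma$-algebra of events. A \textit{payoff} is a bounded measurable function $x:\Omega\to\R$, and $B$ is the set of payoffs, ordered pointwise. A number $k$ also denotes the constant payoff $k\one_\Omega$. We write $x\wedge y$ for the pointwise minimum, $x^+=\max(x,0)$ and $x^-=(-x)^+$. The \textit{digital option} on $A\in\A$ is the indicator $\one_A$.

A \textit{pricing rule} is a function $f:B\to\R$.\footnote{The zero function is excluded in \cite{BCC}. We do not need to exclude it.} It is \textit{monotone} if $x\le y$ implies $f(x)\le f(y)$. It has \textit{no bid-ask spread} if $f(-x)=-f(x)$ for every $x$.

A \textit{capacity} is a function $v:\A\to\R$ with $v(\emptyset)=0$ that is non-decreasing for inclusion. Its Choquet and \v Sipo\v s integrals are
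\begin{align*}
C_v(x)&=\int_{-\infty}^0\big(v(\{x\ge t\})-v(\Omega)\big)\,dt+\int_0^{\infty}v(\{x\ge t\})\,dt,\\
S_v(x)&=C_v(x^+)-C_v(x^-).
\end{align*}
We call $f$ a \textit{Choquet}, \textit{\v Sipo\v s} or \textit{Choquet-\v Sipo\v s pricing rule} if there is a capacity $v$ with $f=C_v$, $f=S_v$ or $f=C_v=S_v$, respectively. Two facts can be read off the definition: $C_v$ is monotone, and $C_v(k\one_A)=kv(A)$ for $k\ge0$ and $A\in\A$.

\section{From financial parities to pricing rules}\label{sec:parities}

\subsection{Parities between puts and calls}

The \textit{call} and the \textit{put} on $x\in B$ with strike $k\ge0$ are the payoffs $c_{x,k}=(x-k)^+$ and $p_{x,k}=(k-x)^+$. The Put-Call Parity of \cite{CMM} asks prices to respect the decomposition $x=c_{x,k}-p_{x,k}+k$:
\begin{equation}\label{PCP}\tag{PCP}
f(x)=f(c_{x,k})+f(-p_{x,k})+f(k)\qquad\text{for all }x\in B,\ k\ge0.
\end{equation}

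\begin{theorem}[{\cite[Theorem 1]{BCC}}]\label{th:main}
For a monotone pricing rule $f$, the following two conditions are equivalent.
\begin{itemize}
\item[(i)] \ref{PCP} holds for $f$;
\item[(ii)] $f=C_v$ for some capacity $v$.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

Schmeidler's representation of monotone functionals \cite{Schmeidler}, an input in \cite{BCC}, now becomes a consequence. Indeed, $c_{x,k}$, $-p_{x,k}$, $k$ and their sums are non-decreasing functions of $x$, and so they are pairwise comonotonic. A monotone rule that is additive on comonotonic pairs therefore satisfies \ref{PCP}, and is a Choquet integral by Theorem \ref{th:main}.

Replicating the put instead of the underlying asset gives the Call-Put Parity of \cite{CKL}:
\begin{equation}\label{CPP}\tag{CPP}
f(p_{x,k})=f(c_{x,k})+f(-x)+f(k)\qquad\text{for all }x\in B,\ k\ge0.
\end{equation}

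\begin{theorem}[{\cite[Theorem 2]{BCC}}]\label{th:CPP}
For a monotone pricing rule $f$, the following two conditions are equivalent.
\begin{itemize}
\item[(i)] \ref{CPP} holds for $f$;
\item[(ii)] $f=C_v=S_v$ for some capacity $v$.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix \ref{app:CPP}.
\end{proof}

\subsection{Parity between discount certificates and calls}

The \textit{discount certificate} on $x$ with cap $k$ is the payoff $x\wedge k$. The decomposition $x=c_{x,k}+(x\wedge k)$ leads to the Discount Certificate-Call Parity of \cite{CMM}:
\begin{equation}\label{DCP}\tag{DCP}
f(x)=f(c_{x,k})+f(x\wedge k)\qquad\text{for all }x\in B,\ k\ge0.
\end{equation}
This is a form of the horizontal additivity studied in \cite{BMV,CM}. On non-negative payoffs our uniqueness argument needs only this parity and monotonicity, so it covers \v Sipo\v s pricing rules too.

\begin{theorem}[{\cite[Theorem 3]{BCC}}]\label{th:DCP}
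For a monotone pricing rule $f$, the following two conditions are equivalent.
\begin{itemize}
\item[(i)] \ref{DCP} holds for $f$, and $f$ has no bid-ask spread;
\item[(ii)] $f=S_v$ for some capacity $v$.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix \ref{app:DCP}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Under monotonicity and the Put-Call Parity, the prices of digital options have at most one extension to all payoffs, and the Choquet integral is such an extension. This gives the theorem of Bastianello, Chateauneuf and Cornet on an arbitrary state space, and their two companion characterizations come with little extra work. We have not addressed the separate question of when these rules are arbitrage free, for which see \cite[Section~4]{BCC} and the recent paper of Cornet and Pint\'er \cite{CP}.

\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{th:main}}\label{app:main}

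\begin{lemma}\label{lem:parity}
If $f$ satisfies \ref{PCP}, then $f(0)=0$, $f$ satisfies \ref{DCP}, and
\begin{equation}\label{eq:TI}
f(x)=f(x+k)-f(k)\qquad\text{for all }x\in B,\ k\ge0.
\end{equation}
\end{lemma}
\begin{proof}
At $x=k=0$, \ref{PCP} reads $f(0)=3f(0)$, so $f(0)=0$. The pairs $(x,k)$ and $(x\wedge k,k)$ have the same put, and the second has a zero call. Subtracting their parities gives \ref{DCP}. The pairs $(x,0)$ and $(x+k,k)$ have the same put and the same call. Subtracting their parities gives \eqref{eq:TI}.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $f$ and $g$ be monotone and satisfy \ref{DCP}. If $f(\one_A)=g(\one_A)$ for all $A\in\A$, then $f(x)=g(x)$ for all payoffs $x\ge0$.
\end{lemma}
\begin{proof}
At $x=k=0$, \ref{DCP} gives $f(0)=0$. Fix an integer $n\ge1$, put $h=1/n$, and let $y$ be a payoff with values in $\{0,h,2h,\dots\}$. For $j=0,1,\dots$, \ref{DCP} applied to $(y-jh)^+$ with strike $h$ reads
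\[
f\big((y-jh)^+\big)-f\big((y-(j+1)h)^+\big)=f\big(h\one_{\{y>jh\}}\big).
\]
Since $y$ is bounded, all terms vanish for large $j$, and summing gives
\begin{equation}\label{eq:layers}
f(y)=\sum_{j\ge0}f\big(h\one_{\{y>jh\}}\big).
\end{equation}
The case $y=\one_A$ is $f(\one_A)=nf(h\one_A)$. The same identities hold for $g$. Hence $f$ and $g$ agree at each $h\one_A$, and by \eqref{eq:layers} they agree at every such $y$.

Now let $x\ge0$ and take $y=\lfloor nx\rfloor/n$, so that $y\le x\le y+h$. The two rules are monotone and agree at $y$ and at $y+h$. Thus $f(x)$ and $g(x)$ both lie between $f(y)$ and $f(y+h)$, and
\[
|f(x)-g(x)|\le f(y+h)-f(y)=f(h)=f(1)/n,
\]
where the first equality is \ref{DCP} for $y+h$ with strike $h$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
$\bullet$ $[(ii)\Rightarrow(i)]$ Fix $x\in B$ and $k\ge0$, and put $G(t)=v(\{x\ge t\})$. We have $c_{x,k}\ge0$, with $\{c_{x,k}\ge t\}=\{x\ge k+t\}$ for $t>0$. We also have $-p_{x,k}\le0$, with $\{-p_{x,k}\ge t\}=\{x\ge k+t\}$ for $t\le0$. Therefore
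\[
C_v(c_{x,k})+C_v(-p_{x,k})=\int_k^\infty G(t)\,dt+\int_{-\infty}^k\big(G(t)-v(\Omega)\big)\,dt=C_v(x)-kv(\Omega).
\]
As $kv(\Omega)=C_v(k)$, this is \ref{PCP}.

\smallskip\noindent
$\bullet$ $[(i)\Rightarrow(ii)]$ Since $f$ is monotone and $f(0)=0$, the formula $v(A)=f(\one_A)$ defines a capacity. The monotone rules $f$ and $C_v$ agree on indicators, and both satisfy \ref{PCP}, the latter by the first part. By Lemmas \ref{lem:parity} and \ref{lem:unique}, they agree on non-negative payoffs. Given $x\in B$, choose $k\ge0$ with $x+k\ge0$. Then \eqref{eq:TI}, applied to both rules, gives
\[
f(x)=f(x+k)-f(k)=C_v(x+k)-C_v(k)=C_v(x).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:CPP}}\label{app:CPP}

\begin{proof}
For a rule with no bid-ask spread, \ref{PCP} and \ref{CPP} are the same equation, namely $f(x)=f(c_{x,k})-f(p_{x,k})+f(k)$.

\smallskip\noindent
$\bullet$ $[(i)\Rightarrow(ii)]$ At $x=k=0$, \ref{CPP} gives $f(0)=0$. Applied to $-x$ with strike $0$, it then gives
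\begin{equation}\label{eq:sign}
f(x)=f(x^+)-f(x^-).
\end{equation}
The right-hand side changes sign when $x$ is replaced by $-x$. So $f$ has no bid-ask spread, and hence satisfies \ref{PCP}. Theorem \ref{th:main} gives $f=C_v$, and \eqref{eq:sign} becomes $f=S_v$.

\smallskip\noindent
$\bullet$ $[(ii)\Rightarrow(i)]$ The rule $f=C_v$ satisfies \ref{PCP} by Theorem \ref{th:main}, and it has no bid-ask spread because $f=S_v$. Hence it satisfies \ref{CPP}.
\end{proof}

\subsection{Proof of Theorem \ref{th:DCP}}\label{app:DCP}

\begin{proof}
By Theorem \ref{th:main} and Lemma \ref{lem:parity}, $C_v$ satisfies \ref{DCP} for every capacity $v$.

\smallskip\noindent
$\bullet$ $[(i)\Rightarrow(ii)]$ The absence of a spread gives $f(0)=0$, so $v(A)=f(\one_A)$ defines a capacity. By Lemma \ref{lem:unique}, $f=C_v$ on non-negative payoffs. Using \ref{DCP} with strike $0$, we obtain
\[
f(x)=f(x^+)+f(-x^-)=f(x^+)-f(x^-)=S_v(x).
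\]

\noindent
$\bullet$ $[(ii)\Rightarrow(i)]$ The definition of $S_v$ gives $S_v(-x)=-S_v(x)$. For $k\ge0$ we have $c_{x,k}=c_{x^+,k}\ge0$, $(x\wedge k)^+=x^+\wedge k$ and $(x\wedge k)^-=x^-$. Therefore, by \ref{DCP} for $C_v$,
\[
S_v(c_{x,k})+S_v(x\wedge k)=C_v(c_{x^+,k})+C_v(x^+\wedge k)-C_v(x^-)=S_v(x).\qedhere
\]
\end{proof}

\end{document}
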